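# Online Bayesian parameter inference meets particle Gibbs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-standing question in sequential Monte Carlo is whether the posterior of the static parameter of a general hidden Markov model can be tracked accurately at a cost per observation that does not grow with time. We answer it for strongly mixing models that depend analytically on a $d$-dimensional parameter. Our algorithm reads the data once, spends $O(N)$ expected operations per observation, and uses $O(\log^d(Nn))$ memory at time $n$. For every data sequence, its total variation error is $O(\sigma_n\sqrt{n/N})$, where $\sigma_n$ is the radius of the posterior. For stationary data and a regular model, this is $O(N^{-1/2})$ uniformly in time. We prove that the error bound and the growth of the memory in $n$ are both optimal. The method uses particle Gibbs with a frozen path to remove the bias of a self-normalised particle estimator, and regeneration to do so exactly in bounded expected time.

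## 1. Introduction

A hidden Markov model with an unknown parameter defines one Feynman–Kac flow for each parameter value. Let $(\mathsf X,\mathcal X,\lambda)$ be a probability space and let $\Theta=[0,1]^d$. Under $\theta\in\Theta$, the latent chain has initial density $\chi_\theta$ and transition density $m_\theta$ with respect to $\lambda$, and an observation made in state $x$ has density $g_\theta(x,\cdot)$. Given observations $y_1,y_2,\dots$, set
$$
q_1^\theta(x,x')=\chi_\theta(x')g_\theta(x',y_1),\qquad q_t^\theta(x,x')=m_\theta(x,x')g_\theta(x',y_t),\quad t\ge2 .
$$
For $t\le0$, put $q_t^\theta\equiv1$ and $\phi_t^\theta=\lambda$. The *predictive likelihood* $u_t$ and the *filter* $\phi_t^\theta$ are given by
$$
u_t(\theta)=\iint\phi_{t-1}^\theta(dx)\,q_t^\theta(x,x')\,\lambda(dx'),\qquad
\phi_t^\theta(dx')=\frac{\lambda(dx')}{u_t(\theta)}\int\phi_{t-1}^\theta(dx)\,q_t^\theta(x,x'). \tag{1.1}
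$$
For a prior $\Pi_0$, the *posterior* at time $n$ is
$$
\Pi_n(d\theta)\propto e^{\ell_n(\theta)}\,\Pi_0(d\theta),\qquad \ell_n=\sum_{t=1}^n\log u_t . \tag{1.2}
$$

The *online Bayesian problem* is to approximate $\Pi_n$ for all $n$, with an error and a cost per observation that both stay bounded. The surveys [15, 16] leave it open. The metric matters here. Since $\Pi_n$ typically concentrates at scale $n^{-1/2}$, any consistent point estimator approximates it in the weak sense. We therefore use total variation, which also controls the probabilities of credible sets.

Existing methods meet one of the two requirements. Artificial parameter dynamics [20] changes the target, and methods based on sufficient statistics [5, 25] suffer from path degeneracy; see [16]. The nested particle filter [8] is recursive. Its time-uniform guarantee [7] needs additional stability conditions and concerns fixed Lipschitz test functions. SMC$^2$ [6] targets the exact posterior, but stores the data and has a total cost quadratic in $n$. Faster offline samplers and unbiased score estimators exist [11, 17, 27], but they pass through the whole record at every iteration. Online sampling with polylogarithmic cost is known for explicit log-concave likelihoods [19]. To our knowledge, no earlier method achieves bounded total variation error at bounded cost per observation for a general class of hidden Markov models.

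One obstacle is bias. A posterior of width $n^{-1/2}$ tolerates an error of order $\sqrt n$ in the score $\nabla\ell_n$. With $M$ particles, an online smoother such as PaRIS [23] estimates the score with a standard deviation of order $\sqrt{n/M}$, which is acceptable. Its bias, however, is of order $n/M$. The same bias limits recursive particle maximum likelihood [26].

Cardoso, Moulines and Olsson [4] showed how to remove such a bias at a fixed parameter and horizon. They run the particle estimator conditionally on a frozen path, inside a particle Gibbs sampler [2, 10]. The estimator is then exactly unbiased at stationarity. Their bounds concern repeated sweeps through all the data, with a number of particles proportional to $n$.

We apply their idea to blocks of fixed length and reach stationarity exactly by regeneration. This gives exact draws from the filter in bounded expected time. Reweighting these draws gives unbiased estimates of the whole function $\log u_t$, whose Taylor coefficients can be accumulated online. The result is a solution of the online Bayesian problem for strongly mixing analytic models, together with matching lower bounds.

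Several components are borrowed. Our particle cloud is Neal's embedded hidden Markov model [22]. The regeneration is the multigamma coupler [21]; regeneration was combined with conditional SMC in [18]. The subcritical recursion is in the spirit of [1]. We also use inverse binomial sampling [9], likelihood-ratio reweighting [13] and randomised truncation [24]. Polynomial summaries of likelihoods appear in [12, 14].

The results are complexity bounds. They assume strong mixing, as in [4], and computable model densities. The constants are large and exponential in $d$, and we make no claim of practical efficiency. The memory is polylogarithmic rather than constant, which we prove to be unavoidable for arbitrary data.

Section 2 introduces the conditional particle system, and Section 3 builds the algorithm from it. Section 4 states the upper and lower bounds. The main proofs are in Section 5 and the remaining ones in Appendix A.

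**Notation.** We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms, $\operatorname{Lip}$ for the Lipschitz constant on $\Theta$, and $\|\mu-\nu\|_{\rm TV}=\sup_A|\mu(A)-\nu(A)|$. For a multi-index $\kappa\in\mathbb N^d$, $|\kappa|$ is the sum of its entries. The *radius* of a probability measure $\Pi$ on $\Theta$ is
$$
\sigma(\Pi)=\inf\Big\{s>0:\ \int e^{|\theta-b|/s}\,\Pi(d\theta)\le2\ \text{ for some }b\in\Theta\Big\}.
$$
Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $d$ and the constants in A1 and A2 below.

## 2. Feynman–Kac models

### 2.1. Parametrised models

Multiplying $q_t^\theta$ by a positive function of $y_t$ alone does not change $\Pi_n$. The following conditions refer to the model after such a rescaling, and hold for all $t\ge1$, $x,x'\in\mathsf X$ and all observations.

**A1 (strong mixing).** There is $\rho\ge2$ such that $1\le q_t^\theta(x,x')\le\rho$ for $\theta\in\Theta$.

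**A2 (analyticity).** There are $r_0>0$ and $\rho'<\infty$ such that $\theta\mapsto q_t^\theta(x,x')$ extends holomorphically to the points of $\mathbb C^d$ within $|\cdot|_\infty$-distance $r_0$ of $\Theta$, with modulus at most $\rho'$.

Beyond measurability, no regularity in $(x,x')$ is required. The constants are assumed known. We charge one operation for a draw from $\lambda$, a uniform random number, an arithmetic operation, or a Taylor coefficient of $\theta\mapsto q_t^\theta(x,x')$. Charging a polynomial in the order of the coefficient would not change the bounds. Memory is counted in real numbers, states and observations.

### 2.2. Conditional particle systems and particle Gibbs

Set $\gamma=1/(8\rho)$ and $\delta=\gamma/4$. Fix integers $L\ge2$ and $M$ such that
$$
\Big(\frac{\rho-1}{\rho+1}\Big)^{L-1}\log\rho\le\frac\delta4,\qquad \frac{L\rho^2}{M}\le\frac\delta4 . \tag{2.1}
$$
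Fix $\theta\in\Theta$ and $t\ge1$, and abbreviate $q_{t-L+j}^\theta$ to $k_j$. By (1.1), the *block measure*
$$
\nu(dz_{0:L})\propto\phi_{t-L}^\theta(dz_0)\prod_{j=1}^Lk_j(z_{j-1},z_j)\,\lambda(dz_j)
$$
has last marginal $\phi_t^\theta$.

Given a *frozen path* $z_{0:L}$, form a particle cloud as follows. Put $x_j^0=z_j$ for $0\le j\le L$. Then draw independent *fresh particles*
$$
x_0^1\sim\phi_{t-L}^\theta,\qquad x_j^i\sim\lambda\quad(1\le i\le M,\ 1\le j\le L).
$$
An index path $\iota\in\{0,1\}\times\{0,\dots,M\}^L$ selects the path $x^\iota=(x_j^{\iota_j})_{j=0}^L$. Define
$$
w(\iota)=\prod_{j=1}^Lk_j\big(x_{j-1}^{\iota_{j-1}},x_j^{\iota_j}\big),\qquad P(\iota)=\frac{w(\iota)}{\sum_{\iota'}w(\iota')} .
$$
A *particle Gibbs sweep* replaces $z$ by $x^\iota$, where $\iota\sim P$. The following known fact [2, 22] is the form of the duality in [4, 10] that we need.

**Proposition 1.** *A particle Gibbs sweep leaves $\nu$ invariant.*

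We compare $P$ and the law $P_L$ of its last index with two laws that ignore the frozen path.

- $P^\circ$ is $P$ conditioned on $\iota_j\ne0$ for all $0\le j\le L$. It depends only on the fresh particles.
- $P^*$ is the law of $\iota_L$ when $(\iota_1,\dots,\iota_L)\in\{1,\dots,M\}^L$ is drawn with weight $\prod_{j=2}^Lk_j(x_{j-1}^{\iota_{j-1}},x_j^{\iota_j})$. It depends only on the fresh particles drawn from $\lambda$.

Thus $P^*$ describes an ordinary self-normalised, and biased, particle approximation of the filter.

**Proposition 2.** *Assume A1. For every cloud, $P\ge2\gamma P^\circ$ and $P_L\ge(1-\delta/2)P^*$. Consequently,*
$$
\bar P=\frac{P-\gamma P^\circ}{1-\gamma},\qquad \bar P_L=\frac{P_L-(1-\delta)P^*}{\delta} \tag{2.2}
$$
*are probability distributions, with $\bar P\ge P/2$ and $\bar P_L\ge P_L/2$.*

These distributions live on finite sets of size depending only on $\rho$. They can therefore be evaluated and sampled in $O(1)$ operations.

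## 3. The regenerative particle Gibbs (RPG) algorithm

### 3.1. Drawing from the filter

The procedure $\mathsf{Filter}_\theta(t)$ returns a draw from $\lambda$ if $t\le0$. For $t\ge1$, it takes one of two branches.

1. With probability $1-\delta$, draw the particles $x_j^i\sim\lambda$, draw $i\sim P^*$, and return $x_L^i$.
2. With probability $\delta$, draw $K\ge1$ with $\mathbb P(K=k)=\gamma(1-\gamma)^{k-1}$ and perform $K+1$ sweeps. Each sweep uses new fresh particles, with $x_0^1$ supplied by a recursive call to $\mathsf{Filter}_\theta(t-L)$.
   - In sweep $1$, draw $\iota\sim P^\circ$ and set $z\leftarrow x^\iota$.
   - In sweeps $2,\dots,K$, freeze $z$, draw $\iota\sim\bar P$ and set $z\leftarrow x^\iota$.
   - In sweep $K+1$, freeze $z$, draw $i\sim\bar P_L$ and return $x_L^i$.

The second branch is rarely taken. It exactly corrects the bias of the first.

### 3.2. Estimating a log-likelihood increment

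A *run* at time $t\ge1$ with reference parameter $a\in\Theta$ repeats the following trial until the first acceptance: draw $X$ from $\mathsf{Filter}_a(t-1)$ and $X'\sim\lambda$, and accept with probability $q_t^a(X,X')/(2\rho)$. Let $G$ be the number of rejections and $R$ the total number of calls to $\mathsf{Filter}$, including recursive ones. Put
$$
H=\log(2\rho)-\sum_{j=1}^G\frac1j .
$$

Only the index draws and the acceptance decisions have laws that depend on the parameter. For the $i$th such choice, let $p_i^\theta$ be the probability under $\theta$ of the realised outcome, given the preceding history. Define the random function
$$
W(\theta)=H\prod_i\frac{p_i^\theta}{p_i^a}. \tag{3.1}
$$

### 3.3. Updating the posterior

Let $\beta$ and $r$ be the constants of Proposition 3 below. Put $h=1/\lceil4/r\rceil$, and let $\mathbb A=\Theta\cap h\mathbb Z^d$. The functions
$$
\psi_a(\theta)=\prod_{i=1}^d\big(1-|\theta_i-a_i|/h\big)_+,\qquad a\in\mathbb A,
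$$
sum to one on $\Theta$. We identify an array $F=(F_\kappa)_{\kappa\in\mathbb N^d}$ attached to $a$ with the power series
$$
F(\theta)=\sum_\kappa F_\kappa\Big(\frac{\theta-a}{r}\Big)^\kappa .
$$
In particular, $W_\kappa$ denotes the corresponding Taylor coefficient of $W$.

Fix an accuracy parameter $N\ge1$ and set $J_t=\lceil(4/\beta)\log(N(t+1))\rceil$. The algorithm keeps one array $S_a$ for each $a\in\mathbb A$, initially zero. When $y_t$ arrives, it performs the following steps $N$ times for each $a$, independently.

1. Draw an integer $D\ge0$ with $\mathbb P(D\ge j)=2^{-j}$.
2. Perform a run at time $t$ with reference $a$, abandoning it if it needs more than $J_t$ calls.
3. Add $\widehat W/N$ to $S_a$, where
$$
\widehat W_\kappa=2^{|\kappa|}\,W_\kappa\,\mathbf 1\{|\kappa|\le\min(D,J_t)\}\,\mathbf 1\{R\le J_t\}. \tag{3.2}
$$

After $n$ observations, the output is
$$
\hat\ell_n=\sum_{a\in\mathbb A}\psi_aS_a,\qquad \widehat\Pi_n(d\theta)\propto e^{\hat\ell_n(\theta)}\,\Pi_0(d\theta).
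$$

## 4. Main results

### 4.1. Theoretical results

The main theorem makes no assumption on how the observations were generated.

**Theorem 1.** *Assume A1 and A2. For every prior, every sequence of observations and all $n,N\ge1$,*
$$
\mathbb E\big[\|\widehat\Pi_n-\Pi_n\|_{\rm TV}^2\big]^{1/2}\le C\,\sigma(\Pi_n)\sqrt{\frac nN}. \tag{4.1}
$$
*Processing $y_n$ takes at most $CN$ operations in expectation. The memory used, and the cost of evaluating $\hat\ell_n$ at a point, are at most $C\log^d(N(n+1))$.*

The proof has four ingredients. The first is the exactness of the filter sampler.

**Theorem 2.** *Assume A1. For every $\theta\in\Theta$ and $t$, the output of $\mathsf{Filter}_\theta(t)$ has law $\phi_t^\theta$. The total number $T$ of calls satisfies $\mathbb P(T>j)\le e^{-cj}$ for all $j\in\mathbb N$, and the procedure takes $O(T)$ operations.*

The second says that a single run estimates $\log u_t$ without bias on a whole neighbourhood of the reference parameter.

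**Proposition 3.** *Assume A1 and A2. There are $\beta\in(0,\log2]$ and $r>0$, depending only on $d,\rho,\rho',r_0$, such that every run satisfies:*

1. *$\mathbb E e^{\beta R}\le C$;*
2. *$W$ is holomorphic near the polydisc $\{|\theta-a|_\infty\le r\}$, and $|W|\le Ce^{\beta R/2}$ on it;*
3. *$\mathbb EW(\theta)=\log u_t(\theta)$ for every $\theta\in\Theta$ in this polydisc.*

The third controls the accumulated error. The error in the value of $\ell_n$ grows with $n$, but the posterior depends only on differences of values.

**Proposition 4.** *Assume A1 and A2. Then $\mathbb E[\operatorname{Lip}(\hat\ell_n-\ell_n)^2]\le Cn/N$. Moreover, $\operatorname{Lip}(\log u_t)\le C$ for all $t$.*

The fourth converts a Lipschitz error into a total variation error.

**Lemma 1.** *If $\Pi'(d\theta)\propto e^{f(\theta)}\Pi(d\theta)$ with $f$ Lipschitz, then $\|\Pi'-\Pi\|_{\rm TV}\le\sigma(\Pi)\operatorname{Lip}(f)$.*

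*Proof of Theorem 1.* Lemma 1 with $f=\hat\ell_n-\ell_n$ and Proposition 4 give (4.1).

For the cost, note that a run makes at most $2R$ parameter-dependent choices (see Section 5.4). Each $p_i^\theta$ is obtained from $O(1)$ values of $q^\theta$ by $O(1)$ arithmetic operations. We perform these on power series truncated at degree $\min(D,J_t)$, at a cost of $O((D+1)^{2d})$ each. Since $D$ is independent of the run, its expected cost is at most $C\,\mathbb ER\;\mathbb E(D+1)^{2d}\le C$. There are $N|\mathbb A|\le CN$ runs per observation.

At time $n$, the arrays have $O(J_n^d)$ entries in total. A run needs a recursion stack of size $O(J_n)$ and $O(1)$ truncated series, because the product in (3.1) can be accumulated as the run proceeds. A run at time $t$ reads only observations with index at least $t-LJ_t$. For all $t\ge n$, this index is at least $n-LJ_n-C$. Hence only $O(J_n)$ observations need to be kept. ∎

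### 4.2. Stationary observations

We now let the observations be random and independent of the algorithm's random choices. The model need not be correctly specified.

**A3.** The observations are stationary, with geometrically decaying $\alpha$-mixing coefficients. The function $\bar\ell=\lim_n n^{-1}\mathbb E\ell_n$ has a unique maximiser $\theta_*$, which is interior to $\Theta$ and has a nonsingular Hessian. The prior has a Lebesgue density bounded away from zero and infinity.

The existence and analyticity of $\bar\ell$ follow from A1, A2 and stationarity, as shown in Appendix A.1. For a correctly specified model, the conditions on $\theta_*$ express identifiability and nonsingular Fisher information.

**Theorem 3.** *Assume A1–A3. With constants that may also depend on A3, $\mathbb E\sigma(\Pi_n)\le Cn^{-1/2}$ and*
$$
\sup_{n\ge1}\ \mathbb E\|\widehat\Pi_n-\Pi_n\|_{\rm TV}\le\frac C{\sqrt N}.
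$$
*The same error bound holds for a histogram approximation whose density with respect to $\Pi_0$ is constant on each of $O(N^d)$ cubes and zero elsewhere. It can be extracted with $O(N^d\log(n+1))$ evaluations of $\hat\ell_n$.*

The histogram gives posterior samples and probabilities directly, provided the prior can be integrated and sampled on cubes. By Lemma 1 and Proposition 4, $\mathbb E\|\Pi_{n+k}-\Pi_n\|_{\rm TV}\le Ck/\sqrt n$. A histogram therefore remains accurate for $\sqrt{n/N}$ further observations. If it is rebuilt only that often, its amortised cost per observation tends to zero as $n$ grows.

### 4.3. Lower bounds

In the next theorem the prior is uniform and the algorithms may be randomised.

**Theorem 4.**

1. *Let $d=1$, $n,N\ge1$ and $n^{-1/2}\le s\le1$. Consider any algorithm, online or not, that inspects the function $\theta\mapsto q_t^\theta(x,x')$ at no more than $Nn$ triples $(t,x,x')$ in expectation and outputs a measure $\widehat\Pi_n$. There are a model satisfying A1 and A2 with absolute constants, and observations, for which $\sigma(\Pi_n)\le Cs$ and*
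$$
\mathbb E\|\widehat\Pi_n-\Pi_n\|_{\rm TV}\ge c\min\{1,\,s\sqrt{n/N}\}.
$$
2. *For every $d$, there are a model satisfying A1 and A2 and a constant $C_0$ such that the following holds for large $n$. Suppose a one-pass algorithm has expected error at most $1/10$ at time $2n$ whenever $\sigma(\Pi_{2n})\le C_0n^{-1/2}$. Then it needs at least $c\log^{d+1}n$ bits of memory at time $n$.*
3. *If A2 is replaced by a bound on the derivatives up to any fixed order, statement 2 holds with $n^{c}$ bits, where $c>0$ depends on that order and on $d$.*

Part 1 shows that (4.1) is sharp over the whole stated range of radii.

For part 2, note that the coefficients in (3.2) are at most polynomial in $N(t+1)$. Rounding the updates at time $t$ to precision $(N(t+1))^{-2}$ adds a summable error in the proof of Proposition 4. For fixed $N$, our arrays thus occupy $O(\log^{d+1}n)$ bits, which matches the lower bound. We do not determine the least memory needed under A3.

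Part 3 shows that finite smoothness does not allow polylogarithmic memory.

## 5. Proofs

### 5.1. Proof of Proposition 1

Let $\mu$ be the law of a cloud in which both particles at time $0$ are drawn from $\phi_{t-L}^\theta$ and all others from $\lambda$, independently. Write $\mathbf 0$ for the all-zero index path. If $z\sim\nu$, the conditional cloud has density $w(\mathbf 0)/Z$ with respect to $\mu$, where $Z$ is a constant. For bounded measurable $f$, the expectation after one sweep is therefore
$$
\frac1Z\sum_\iota\int\frac{w(\mathbf 0)\,w(\iota)}{\sum_{\iota'}w(\iota')}\,f(x^\iota)\,d\mu .
$$
In the term indexed by $\iota$, exchange the labels $0$ and $\iota_j$ at every time $j$. This preserves $\mu$, the denominator and the product $w(\mathbf 0)w(\iota)$, and turns $x^\iota$ into $x^{\mathbf 0}$. Summing over $\iota$ leaves $Z^{-1}\int w(\mathbf 0)f(x^{\mathbf 0})\,d\mu=\nu(f)$. ∎

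### 5.2. Proof of Proposition 2

Changing one index $\iota_j$, $j\ge1$, changes $w$ by a factor of at most $\rho^2$. Given the other indices, the probability that $\iota_j=0$ is thus at most $\rho^2/M$. By (2.1), the event $E=\{\iota_1,\dots,\iota_L\ne0\}$ has $P(E)\ge1-\delta/4$.

Changing $\iota_0$ changes $w$ by a factor of at most $\rho$. Hence
$$
P(E,\ \iota_0=1)\ge\frac{1-\delta/4}{1+\rho}\ge\frac1{4\rho}=2\gamma,
$$
which gives $P\ge2\gamma P^\circ$.

For $2\le j\le L$, let $A_j$ be the $M\times M$ matrix with entries $k_j(x_{j-1}^i,x_j^{i'})$. Given $E$, the law of $\iota_L$ is proportional to $vA_2\cdots A_L$, where
$$
v_i=k_1(x_0^0,x_1^i)+k_1(x_0^1,x_1^i)\in[2,2\rho].
$$
The law $P^*$ is proportional to the same product with $v$ replaced by the all-ones vector.

Consider Hilbert's projective distance $d_H(v,v')=\log\max_{i,i'}(v_iv'_{i'})/(v_{i'}v'_i)$. By Birkhoff's theorem [3], a matrix with entries in $[1,\rho]$ contracts this distance by a factor of at most $(\rho-1)/(\rho+1)$. The two initial vectors are at distance at most $\log\rho$. By (2.1), the two laws are at distance at most $\delta/4$. As they are probability vectors, their ratio is everywhere at least $e^{-\delta/4}$. Thus
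$$
P_L\ge(1-\delta/4)^2P^*\ge(1-\delta/2)P^*.
$$

Finally, $\gamma P^\circ\le P/2$ and $(1-\delta)P^*\le(1-\delta/2)^2P^*\le(1-\delta/2)P_L$. Substitution in (2.2) gives the remaining claims. ∎

### 5.3. Proof of Theorem 2

We use induction on $t$; the case $t\le0$ is immediate. By the induction hypothesis, the recursive calls supply independent draws from $\phi_{t-L}^\theta$.

Average the identity $P=\gamma P^\circ+(1-\gamma)\bar P$ over the fresh particles. The transition kernel of a particle Gibbs sweep then takes the form
$$
\gamma\nu^\circ+(1-\gamma)\mathcal R(z,\cdot).
$$
Here $\nu^\circ$ is the law produced by $P^\circ$, which does not depend on $z$, and $\mathcal R$ is the Markov kernel produced by $\bar P$. Proposition 1 gives $\nu=\gamma\nu^\circ+(1-\gamma)\nu\mathcal R$. Iterating this identity yields
$$
\nu=\sum_{k\ge1}\gamma(1-\gamma)^{k-1}\nu^\circ\mathcal R^{k-1}.
$$
So, in the second branch, the path $z$ has law $\nu$ after sweep $K$.

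By Proposition 1 again, a further sweep from $z\sim\nu$, with its last index drawn from $P_L$, has an endpoint with law $\phi_t^\theta$. Now $P_L=(1-\delta)P^*+\delta\bar P_L$, and the $P^*$ component involves neither $z$ nor $x_0^1$. The two branches of the procedure implement exactly this mixture.

The tree of calls is contained in a Galton–Watson tree whose offspring number $\zeta$ is $0$ with probability $1-\delta$ and $K+1$ otherwise. This variable has geometric tails and mean $\delta(1+1/\gamma)\le1/2$. Exploring the tree one vertex at a time and applying Chernoff's bound gives
$$
\mathbb P(T>j)\le\mathbb P(\zeta_1+\dots+\zeta_j\ge j)\le e^{-cj},
$$
where the $\zeta_i$ are independent copies of $\zeta$. Each sweep in the second branch makes one call, so the total work is $O(T)$. ∎

### 5.4. Proof of Proposition 3

*Moments.* Given the past, the number of calls in a trial is stochastically dominated by the size $T'$ of the Galton–Watson tree above. Given also the outcome of these calls, the trial is rejected with probability at most $1-1/(2\rho)$. Splitting according to the number of trials gives
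$$
\mathbb Ee^{\beta R}\le\sum_{k\ge1}\big(\mathbb Ee^{\beta T'}\big)^k\Big(1-\frac1{2\rho}\Big)^{k-1}.
$$
This series converges for a sufficiently small $\beta\in(0,\log2]$, which proves assertion 1.

*Holomorphic extension.* Each call makes at most one final index draw. It is also associated with at most one choice made by its caller, namely an index path or an acceptance decision. There are therefore at most $2R$ factors in the product (3.1).

Write $\epsilon=|\theta-a|_\infty$. By Cauchy's estimates and A1, $|q^\theta/q^a-1|\le C\epsilon$ for complex $\theta$ with $\epsilon\le r_0/2$. For small $\epsilon$, a relative bound of this form passes to products of at most $L$ factors. It passes to sums of such products, because the terms are positive at $a$, and then to ratios of such sums. It therefore holds for $P$, $P^\circ$, $P^*$ and $P_L$.

At the parameter $a$, Proposition 2 gives $P^\circ,P\le C\bar P$ and $P^*,P_L\le C\bar P_L$. By (2.2), the relative bound also holds for $\bar P$ and $\bar P_L$. It holds for both outcomes of an acceptance decision, since each has probability at least $1/(2\rho)$.

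We may thus choose $r$ so that every ratio $p_i^\theta/p_i^a$ is holomorphic near the polydisc and has modulus at most $e^{\beta/8}$ on it. Since $G<R$,
$$
|W|\le CRe^{\beta R/4}\le Ce^{\beta R/2},
$$
which proves assertion 2.

*Unbiasedness.* Consider a run with reference $\theta\in\Theta$. By Theorem 2, its trials are independent with success probability $p=u_t(\theta)/(2\rho)$. Hence
$$
\mathbb E_\theta H=\log(2\rho)-\sum_{j\ge1}\frac{(1-p)^j}{j}=\log u_t(\theta).
$$
Runs terminate almost surely under both $a$ and $\theta$. Each parameter-dependent choice has the same possible outcomes under both, and all other choices have the same law. The product in (3.1) is therefore the density of the law of the run under $\theta$ with respect to its law under $a$. Thus $\mathbb E_aW(\theta)=\mathbb E_\theta H$, proving assertion 3. ∎

### 5.5. Proof of Proposition 4

Give coefficient arrays the Hilbert norm $\|F\|^2=\sum_\kappa4^{-|\kappa|}F_\kappa^2$. By Cauchy–Schwarz, the associated series and its gradient are bounded by $C\|F\|$ on the cube $|\theta-a|_\infty\le r/4$. This cube contains the support of $\psi_a$. Hence, for any arrays $F_a$,
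$$
\operatorname{Lip}\Big(\sum_a\psi_aF_a\Big)\le C\sum_a\|F_a\|. \tag{5.1}
$$

Let $F_{t,a}$ be the array $(\mathbb EW_\kappa)_\kappa$ for a run at time $t$ with reference $a$. Cauchy's estimates and Proposition 3 give $|W_\kappa|\le Ce^{\beta R/2}$. Uniformly in $\kappa$, we obtain
$$
\mathbb EW_\kappa^2\le C,\qquad \mathbb E\big[|W_\kappa|\,\mathbf 1\{R>j\}\big]\le Ce^{-\beta j/2}. \tag{5.2}
$$
Proposition 3 also gives $\log u_t=\sum_a\psi_aF_{t,a}$ on $\Theta$. As $\|F_{t,a}\|\le C$, (5.1) proves that $\operatorname{Lip}(\log u_t)\le C$.

Since $D$ is independent of the run, (3.2) and (5.2) imply
$$
\mathbb E\|\widehat W\|^2\le C\sum_\kappa2^{-|\kappa|}\le C,\qquad
\mathbb E\widehat W_\kappa=\mathbf 1\{|\kappa|\le J_t\}\,\mathbb E\big[W_\kappa\mathbf 1\{R\le J_t\}\big].
$$
Using $\beta\le\log2$ and the definition of $J_t$, we find
$$
\|\mathbb E\widehat W-F_{t,a}\|^2\le Ce^{-\beta J_t}+C\sum_{|\kappa|>J_t}4^{-|\kappa|}\le Ce^{-\beta J_t}\le\frac{C}{(N(t+1))^4}.
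$$
The norms of the biases therefore sum to at most $CN^{-2}$ over all times. For fixed observations the runs are independent, so at time $n$,
$$
\mathbb E\Big\|S_a-\sum_{t=1}^nF_{t,a}\Big\|^2\le\frac{Cn}N+\frac C{N^4}.
$$
Applying (5.1) completes the proof. ∎

### 5.6. Proof of Lemma 1

Let $s$ and $b$ be admissible in the definition of $\sigma(\Pi)$, and put $\epsilon=s\operatorname{Lip}(f)$. We may assume $\epsilon\le1$ and $f(b)=0$. With $Z=\Pi(e^f)$,
$$
\|\Pi'-\Pi\|_{\rm TV}=\Pi\big[(e^f/Z-1)_+\big]=\Pi\big[(1-e^f/Z)_+\big].
$$
Use the first expression if $Z\ge1$ and the second otherwise. In both cases the distance is at most $\Pi|e^f-1|$. By convexity,
$$
|e^{f(\theta)}-1|\le e^{\epsilon|\theta-b|/s}-1\le\epsilon\big(e^{|\theta-b|/s}-1\big).
$$
The right-hand side has integral at most $\epsilon$. Take the infimum over $s$. ∎

## Appendix A. Additional proofs

### A.1. Proof of Theorem 3

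*Fluctuations of the likelihood.* Each coefficient of $F_{t,a}$ is a uniformly bounded function of $y_{1:t}$. By (5.2), restricting its defining expectation to runs with $R\le j$ changes it by at most $Ce^{-\beta j/2}$. The restricted expectation depends only on observations with indices in $[t-Lj,t]$. When $t-Lj\ge2$, it is the same function of those observations for every $t$.

By stationarity, the coefficients of $\mathbb EF_{t,a}$ therefore converge geometrically, uniformly in $\kappa$, to those of a bounded array $\bar F_a$. This proves that $\bar\ell$ exists and is analytic.

For $t'>t$, apply the same truncation to $F_{t',a}$ with $j=\lfloor(t'-t)/(2L)\rfloor$. The standard mixing inequality $|\operatorname{Cov}(U,V)|\le4\alpha\|U\|_\infty\|V\|_\infty$ then bounds the covariance of corresponding coefficients by $Ce^{-c(t'-t)}$. Summing over times and coefficients gives $\mathbb E\|\sum_{t\le n}F_{t,a}-n\bar F_a\|^2\le Cn$. By (5.1),
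$$
\mathbb EV_n^2\le Cn,\qquad V_n:=\operatorname{Lip}(\ell_n-n\bar\ell). \tag{A.1}
$$

*The radius.* By A3 and compactness, for some $c_1>0$,
$$
c_1|\theta-\theta_*|^2\le\bar\ell(\theta_*)-\bar\ell(\theta)\le C|\theta-\theta_*|^2,\qquad|\nabla\bar\ell(\theta)|\le C|\theta-\theta_*| . \tag{A.2}
$$
Suppose $\operatorname{Lip}(f)\le v\sqrt n$ with $v\ge1$. Under the probability measure proportional to $e^{n\bar\ell+f}\Pi_0$, the variable $\xi=\sqrt n(\theta-\theta_*)$ has density at most
$$
C\exp\big(v+v|\xi|-c_1|\xi|^2\big). \tag{A.3}
$$
To see this, bound the normalising constant from below by integrating over $|\xi|\le1$.

It follows that $e^{|\xi|}$ has expectation at most $e^{Cv^2}$. By Jensen's inequality, the radius is at most $Cv^2/\sqrt n$. Taking $v=1+V_n/\sqrt n$ and using (A.1) gives $\mathbb E\sigma(\Pi_n)\le C/\sqrt n$. Theorem 1, applied conditionally on the observations, gives the uniform error bound.

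*The histogram.* Put $B=\lceil N^{1/4}\rceil$. Start with the region $\Theta$ and $\eta=1$. While $\eta>n^{-1/2}$, do the following.

1. Halve $\eta$.
2. Among the centres of the dyadic cubes of side $\eta$ in the region, find a maximiser $b$ of $\hat\ell_n$.
3. Replace the region by the union of the dyadic cubes of side $\eta$ in $\Theta$ that meet the ball of radius $B\eta$ about $b$.

Split each cube of the final region into $\lceil B\sqrt N\rceil^d$ equal cells. On each cell, replace $\hat\ell_n$ by its value at the centre. Give no mass to the complement of the region. This uses $O(N^d)$ cells and $O(N^d\log(n+1))$ evaluations.

Let $v=1+\operatorname{Lip}(\hat\ell_n-n\bar\ell)/\sqrt n$. By (A.1) and Proposition 4, $\mathbb Ev^2\le C$. For a small fixed $\epsilon>0$, the event $v>\epsilon B$ thus has probability at most $CN^{-1/2}$. We work on its complement.

Suppose the current region contains $\theta_*$. Some candidate centre is then within $\sqrt d\,\eta$ of $\theta_*$. Comparing its value with that of $b$, and using (A.2) and $\eta>n^{-1/2}/2$, gives
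$$
c_1|b-\theta_*|^2\le2v\eta|b-\theta_*|+Cv\eta^2 .
$$
Hence $|b-\theta_*|\le Cv\eta\le B\eta/2$ if $\epsilon$ is small enough. By induction, the final region contains every point of $\Theta$ with $|\xi|\le B/4$.

Decreasing $\epsilon$ if necessary, (A.3) bounds the $\widehat\Pi_n$-mass outside the region by $Ce^{-cB^2}\le CN^{-1/2}$. Within each cell, (A.2) bounds the Lipschitz constant of $\hat\ell_n$ by $CB\sqrt n$. The cell has diameter at most $C/(B\sqrt{nN})$, so the replacement changes $\hat\ell_n$ by at most $CN^{-1/2}$. The histogram is therefore within $CN^{-1/2}$ of $\widehat\Pi_n$ in total variation. ∎

### A.2. Proof of Theorem 4, part 1

Let $\mathsf X=\{1,\dots,k\}$, let $\lambda$ be uniform, and take $\chi_\theta\equiv m_\theta\equiv1$. Write $\vartheta=\theta-1/2$. For signs $b_x\in\{-1,1\}$, define binary observations by
$$
g_\theta(x,1)=\tfrac14(1+b_x\vartheta)\,e^{-\vartheta^2/(2ns^2)},\qquad g_\theta(x,0)=1-g_\theta(x,1).
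$$
Since $ns^2\ge1$, A1 and A2 hold with absolute constants after rescaling. Let all observations equal $1$. With $\bar b=k^{-1}\sum_xb_x$, the posterior density is proportional to
$$
(1+\bar b\vartheta)^n\,e^{-\vartheta^2/(2s^2)} .
$$
Its logarithm has second derivative at most $-s^{-2}$. It is therefore sub-Gaussian at scale $s$, and $\sigma(\Pi_n)\le Cs$.

Draw the signs independently, with mean either $0$ or $\epsilon=(Nn)^{-1/2}/2$. An inspection reveals at most one new sign, which contributes $-\frac12\log(1-\epsilon^2)\le\epsilon^2$ to the relative entropy between the two transcript laws. That relative entropy is thus at most $1/4$. By Pinsker's inequality, the transcript laws are within $1/2$ in total variation.

As $k\to\infty$, the mass $\Pi_n(\vartheta>0)$ converges in probability to $p_0=1/2$ in the first case, and to the value $p_1$ corresponding to $\bar b=\epsilon$ in the second. For $\bar b=\epsilon$ and $\vartheta>0$, the ratio of the densities at $\vartheta$ and $-\vartheta$ is at least $e^{2n\epsilon\vartheta}$. Therefore
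$$
2(p_1-p_0)\ge\int\tanh(n\epsilon|\vartheta|)\,d\Pi_n .
$$
The density of $|\vartheta|$ is a truncated Gaussian density multiplied by the nondecreasing function $(1+\epsilon|\vartheta|)^n+(1-\epsilon|\vartheta|)^n$, up to normalisation. Hence $\Pi_n(|\vartheta|\ge s/4)\ge c$, and
$$
p_1-p_0\ge c\min\{1,s\sqrt{n/N}\}.
$$

For any estimator $\hat p$ based on the transcript, the overlap of the two laws gives
$$
\mathbb E_0|\hat p-p_0|+\mathbb E_1|\hat p-p_1|\ge\tfrac12(p_1-p_0).
$$
Apply this to $\hat p=\widehat\Pi_n(\vartheta>0)$ and take $k$ large. Some deterministic choice of signs then has the claimed expected error. ∎

### A.3. Proof of Theorem 4, parts 2 and 3

*The model.* Let $\mathsf X$ be a single point. For integers $D\ge4$ and $a\in\mathbb G_D:=[1/4,3/4]^d\cap D^{-1}\mathbb Z^d$, define
$$
f_{D,a}(\theta)=e^{-2\pi dD}\sin\big(2\pi(\theta_1-a_1)\big)\prod_{i=1}^d\left(\frac{\sin\pi D(\theta_i-a_i)}{D\sin\pi(\theta_i-a_i)}\right)^2 .
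$$
The squared factors are normalised Fejér kernels. Thus $f_{D,a}$ is a trigonometric polynomial of degree at most $D$ in each variable, and the moduli of its coefficients sum to at most $e^{-2\pi dD}$. In particular, $|f_{D,a}|\le1$ when all imaginary parts have modulus at most $1$. Its gradient at $a$ is $\tau_De_1$, where $\tau_D=2\pi e^{-2\pi dD}$ and $e_1$ is the first coordinate vector. At every other point of $\mathbb G_D$, one factor has a double zero, so the gradient vanishes.

Let $\mathcal F$ be the countable family consisting of $0$, all the $f_{D,a}$, and all the functions $-\frac12\sum_i(\theta_i-a_i)^2$ with $a\in\bigcup_D\mathbb G_D$. An observation is a pair in $\mathcal F\times\{0,1\}$. Give $(f,1)$ density $e^{f(\theta)-2}$ and $(f,0)$ density $1-e^{f(\theta)-2}$, with respect to a fully supported probability on $\mathcal F$ times counting measure. This model satisfies A1 and A2 after rescaling. We use only observations of the form $(f,1)$.

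*Encoding.* Take $D=\lfloor(\log n)/(200\pi d)\rfloor$, so that $\tau_D\ge n^{-0.01}$. Choose counts $N_a$, $a\in\mathbb G_D$, independently and uniformly among the multiples of $\lceil n^{0.55}\rceil$ in $[0,n^{0.6}]$. For large $n$, each count has at least $n^{0.04}$ possible values.

The first $n$ observations contain $N_a$ copies of $f_{D,a}$ for each $a$, padded with the zero function. Their log-likelihood is $f=\sum_aN_af_{D,a}$, up to a constant. For large $n$, its gradient and Hessian have norm at most $n^{2/3}$ on $\Theta$.

*Decoding.* Fix $a\in\mathbb G_D$ and append $n$ copies of $-|\theta-a|^2/2$. The Hessian of the resulting log-posterior lies between $-2nI$ and $-nI/2$. Its mode satisfies $\hat\theta=a+\nabla f(\hat\theta)/n$, so $|\hat\theta-a|\le n^{-1/3}$ and
$$
\hat\theta_1=a_1+\frac{\tau_DN_a}{n}+O(n^{-2/3}).
$$
The posterior density is at most $Cn^{d/2}e^{-n|\theta-\hat\theta|^2/4}$. Hence $\sigma(\Pi_{2n})\le C_0n^{-1/2}$, and a ball of radius $Cn^{-1/2}$ about $\hat\theta$ has mass at least $0.9$.

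By Markov's inequality, the algorithm's error is at most $1/3$ with probability at least $0.7$. On that event, any median of the first coordinate of its output lies within $Cn^{-1/2}$ of $\hat\theta_1$. Different values of $N_a$ give values of $\tau_DN_a/n$ that are at least $n^{-0.46}$ apart. For large $n$, the median therefore determines $N_a$.

Let $Z$ be the memory state at time $n$. We have shown that each $N_a$ can be recovered from $Z$ with probability at least $0.7$. Independence of the counts and Fano's inequality bound the entropy of $Z$ from below by
$$
\sum_{a\in\mathbb G_D}I(N_a;Z)\ \ge\ |\mathbb G_D|\big(0.7\log n^{0.04}-\log2\big)\ \ge\ cD^d\log n .
$$
This proves part 2.

For part 3, suppose only the derivatives up to order $k\ge2$ are required to be bounded. Take a smooth function $b$ supported in the open unit ball, with $|b|\le1$ and $\nabla b(0)=e_1$. Replace $f_{D,a}$ by $D^{-k}b(D(\theta-a))$ and choose $D=\lfloor n^{0.01/(k+d)}\rfloor$. Then $\tau_D=D^{1-k}\ge n^{-0.01}$, and the gradient again vanishes at the other grid points. The encoding and decoding estimates are unchanged. The lower bound $cD^d\log n$ is now a positive power of $n$. ∎
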